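\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{definition}[lem]{Definition}
\newtheorem*{thm*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wkto}{\rightharpoonup}
\newcommand{\dH}{\,d\mathcal{H}^{N-1}}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}

\begin{document}
\pagestyle{plain}

\title{A Short Proof of the Sharp Interface Limit of the Cahn--Hilliard Reaction Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

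\begin{abstract}
Laux and Stinson showed that, if the energies converge, weak solutions of the Cahn--Hilliard reaction model tend to a BV-solution of a Mullins--Sekerka flow with a nonlinear reaction at the boundary. We give a short proof of their theorem under the same hypotheses. The Gibbs--Thomson relation is obtained by applying the Modica--Mortola lower bound to a small perturbation of the energy and then reversing the sign of the perturbation. This requires no equipartition of energy, no control of diffuse normals, and no form of Reshetnyak's continuity theorem. The rest of the proof uses neither Young measures nor a compactness theorem of Aubin--Lions type.
\end{abstract}

\maketitle

\section{Introduction}

The cathode particles of a lithium-ion battery tend to split into a lithium-rich and a lithium-poor phase, and the interface between the two moves as ions cross the surface of the particle. Bazant and coworkers \cite{Bazant,SCB} describe this process by the Cahn--Hilliard reaction (CHR$_\eps$) model
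\begin{equation}\label{pde:CHR}
\left\{\begin{aligned}
&\p_t c=\Delta\mu, \quad &&\mu=-\eps\Delta c+\tfrac1\eps f'(c) \quad &&\text{in }\Omega\times(0,T),\\
&\p_n c=0, &&\p_n\mu=R(c,\mu) &&\text{on }\p\Omega\times(0,T).
\end{aligned}\right.
\end{equation}
The unknowns are the concentration $c$ and the chemical potential $\mu$ in the particle $\Omega\subset\R^N$. The potential $f$ has wells at $0$ and $1$, and $R$ is the rate at which ions enter. The evolution is driven by the free energy
\begin{equation*}
I_\eps[c]:=\int_\Omega e_\eps(c)\,dx,\qquad e_\eps(c):=\frac1\eps f(c)+\frac\eps2|\nabla c|^2,
\end{equation*}
whose $\Gamma$-limit as $\eps\to0$ was identified by Modica and Mortola \cite{Modica,ModicaMortola} as
\begin{equation*}
I_0[c]:=\sigma|Dc|(\Omega)\quad\text{for }c\in BV(\Omega;\{0,1\}),\qquad \sigma:=\int_0^1\sqrt{2f(s)}\,ds.
\end{equation*}

Laux and Stinson \cite{LS} determined the limit of the dynamics, which they call the Mullins--Sekerka reaction (MSR) model. They formulate both evolutions through an optimal dissipation inequality, building on a framework of Kraus and Roggensack \cite{KR}. Like Luckhaus and Sturzenhecker \cite{LucStu}, they assume that no energy is lost in the limit. Our aim is to give a simpler proof of their result.

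The main difficulty in a theorem of this kind is the Gibbs--Thomson relation, for which one must find the limit of the quadratic expression $\eps\nabla c_\eps\otimes\nabla c_\eps$. The proofs known to us follow Luckhaus and Modica \cite{LM} and have three stages. One localizes the convergence of the energy. One then proves equipartition of energy, in order to replace $\eps|\nabla c_\eps|^2$ by $\sqrt{2f(c_\eps)}|\nabla c_\eps|$. Finally, one shows that the diffuse normals $\nabla c_\eps/|\nabla c_\eps|$ do not oscillate. For the last stage, Le and Sternberg \cite{LeSternberg} and Ganedi, Marveggio, and Stinson \cite{GMS} use Reshetnyak's continuity theorem (see Spector \cite{Spector} for a proof). Laux and Simon \cite{LauxSimon} make this theorem quantitative, and \cite{KL,LS} compare the normals with an auxiliary vector field.

We replace all three stages by one observation. The expression in question is the derivative at $\lambda=0$ of a perturbed energy
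\begin{equation}\label{eqn:perturbed}
\int_\Omega(1+\lambda g)\Big(\frac1\eps f(c)+\frac\eps2\big|(\Id-\lambda M)\nabla c\big|^2\Big)dx .
\end{equation}
The Modica--Mortola lower bound holds for every small $\lambda$, and at $\lambda=0$ it is attained by hypothesis. Since $\lambda$ may have either sign, the derivatives at $\lambda=0$ must converge.

The underlying principle is old. It appears as Griffiths' lemma in statistical mechanics \cite{Griffiths} and in Attouch's theorem on the convergence of subdifferentials \cite{Attouch}. Expansions like \eqref{eqn:perturbed} are familiar from the computation of inner variations \cite[Section 2]{LeSternberg}. For $M=0$, the argument amounts to the usual localization of the energy by testing with a function and with its complement to one, as in \cite{GMS,LS}. We have not seen it used in place of equipartition and Reshetnyak's theorem.

We prove the following statement, which combines \cite[Theorems 5.4 and 5.5]{LS}. Its precise form is given in Theorems \ref{thm:compact} and \ref{thm:main}.

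\begin{thm*}
Weak solutions of the CHR$_\eps$ model with bounded initial energies converge, along a subsequence, to a function $c$ with values in $\{0,1\}$. If the initial data are well prepared and the time-integrated energies converge, then $c$ is a BV-solution of the MSR model.
\end{thm*}

Section \ref{sec:ass} lists the hypotheses and the textbook facts on which we rely. Section \ref{sec:frame} treats the dissipation functional. Section \ref{sec:static} contains the perturbation argument, in which time plays no role. In Section \ref{sec:limit} we define the two notions of solution and prove the theorem.

Two further simplifications occur in that last section. First, weak convergence of $\p_tc_\eps$ already determines the limit of $c_\eps(t)$ at each time. Rellich's theorem therefore suffices where \cite{LS} invokes the compactness theorem of Rossi and Savar\'e \cite{RS}. Second, we write the whole dissipation as a countable supremum of affine functions. In \cite{LS} this is done for one of its two terms, and the other is handled by Young measures. We retain the solution concepts and the scheme of a priori estimates from \cite{LS}, and the stress identity \eqref{eqn:stress} from \cite{LM}, but prove everything we use about them.

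\section{Assumptions}\label{sec:ass}

Throughout, $\Omega\subset\R^N$ is a bounded open set with Lipschitz boundary, $T>0$, and $\eps$ runs through a sequence in $(0,1]$ tending to $0$. If $N\ge3$, let $2^*=\frac{2N}{N-2}$ and $2^\#=\frac{2(N-1)}{N-2}$. If $N\le2$, let $2^*$ and $2^\#$ be arbitrary numbers larger than $2$. We fix
\[
p\in[2,2^\#),\qquad q:=\frac{p}{p-1}\in(1,2].
\]
The following hypotheses are those of \cite{LS}, where $p$ is written as $2^\#-\delta$. They are in force in all statements below.

\begin{enumerate}[label=(\roman*)]
\item The potential $f\in C^2(\R)$ vanishes at $0$ and $1$, is positive elsewhere, and satisfies
\begin{equation}\label{ass:f}
f(s)\ge\frac1C|s|^{\max\{1,2(q-1)\}}-C,\qquad |f''(s)|\le C\big(|s|^{2^*/2-1}+1\big).
\end{equation}
\item The reaction rate is $R(s,y)=\p_yG(s,y)$ for some $G\in C^1(\R^2)$, and
\begin{gather}
\big(R(s,y_2)-R(s,y_1)\big)(y_2-y_1)\le-\frac1C|y_2-y_1|^2,\label{ass:mono}\\
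|R(s,y)|\le C\big(|s|+|y|^{p-1}+1\big),\qquad |R(s,\pm1)|\le C.\label{ass:growth}
\end{gather}
\end{enumerate}

As in \cite{LS}, we normalize $G(s,0)=0$. By \eqref{ass:mono}, the function $-G(s,\cdot)$ is uniformly convex. Its slope at $0$ is bounded, because $R(s,1)\le R(s,0)\le R(s,-1)$. Together with \eqref{ass:growth} and Young's inequality, this gives
\begin{equation}\label{eqn:G}
-G(s,y)\ge\frac1C|y|^2-C,\qquad |G(s,y)|+|R(s,y)|^q\le C\big(1+|s|^q+|y|^p\big).
\end{equation}

We freely use the Sobolev, Poincar\'e, and trace inequalities. We note that
\begin{equation}\label{eqn:rellich}
W^{1,1}(\Omega)\hookrightarrow L^{2/q}(\Omega)\quad\text{compactly}.
\end{equation}
This is Rellich's theorem: $2/q=2-2/p$ lies in $[1,2)$, and for $N\ge3$ it is less than $2-2/2^\#=\frac N{N-1}$. We also need four textbook facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:nem} On a finite measure space, composition with a continuous function $h$ satisfying $|h(s)|^b\le C(1+|s|^a)$, where $1\le a,b<\infty$, maps $L^a$ continuously into $L^b$ and preserves boundedness. The same holds for functions of two variables, with one exponent for each.
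\item\label{F:lsc} If finite vector measures $\nu_\eps$ converge to $\nu$ when tested with $C_c(\Omega)$, then $|\nu|(\Omega)\le\liminf|\nu_\eps|(\Omega)$.
\item\label{F:trace} Each $u\in BV(\Omega)$ has a trace, given $\mathcal H^{N-1}$-a.e.\ on $\p\Omega$ by its approximate limit, and $\|u\|_{L^1(\p\Omega)}\le C\|u\|_{BV(\Omega)}$ \cite[Theorem 3.87]{AFP}. In particular, if $u$ takes values in $\{0,1\}$, so does its trace.
\item\label{F:reg} If $\p\Omega$ is $C^2$, $h\in L^2(\Omega)$, and $u\in H^1(\Omega)$ satisfies $\int_\Omega\nabla u\cdot\nabla\xi\,dx=\int_\Omega h\xi\,dx$ for all $\xi\in H^1(\Omega)$, then $u\in H^2(\Omega)$ \cite[Theorem 9.26]{Brezis}.
\end{enumerate}

\section{Functional Framework}\label{sec:frame}

We identify $L^2(\Omega)$ with a subspace of $H^1(\Omega)^*$ and denote the duality with $H^1(\Omega)$ by $\la\cdot,\cdot\ra$. Following \cite{KR,LS}, for $c\in L^q(\p\Omega)$, $v,\xi\in H^1(\Omega)$, and $z\in H^1(\Omega)^*$ we set
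\begin{align*}
\A_c(v)&:=\frac12\int_\Omega|\nabla v|^2\,dx-\int_{\p\Omega}G(c,v)\dH,\\
\la\B_c(v),\xi\ra&:=\int_\Omega\nabla v\cdot\nabla\xi\,dx-\int_{\p\Omega}R(c,v)\,\xi\dH,\\
\A_c^*(z)&:=\sup_{v\in H^1(\Omega)}\big\{\la z,v\ra-\A_c(v)\big\}.
\end{align*}
The trace maps $H^1(\Omega)$ boundedly into $L^p(\p\Omega)$. Hence, by \eqref{eqn:G} and \ref{F:nem}, both $\A_c(v)\in\R$ and $\B_c(v)\in H^1(\Omega)^*$ are continuous in $(c,v)$ and bounded on bounded sets.

Fix a dense sequence $(a_i,b_i)_{i\in\N}$ in $H^1(\Omega)\times H^1(\Omega)$, and define affine functions of $(v,z)$ by
\begin{equation}\label{def:ell}
\ell^i_c(v,z):=\A_c(a_i)+\la\B_c(a_i),v-a_i\ra+\la z,b_i\ra-\A_c(b_i).
\end{equation}

\begin{lem}\label{lem:A}
Let $\|c\|_{L^q(\p\Omega)}\le\alpha$. With $C$ independent of $\alpha$, for all $v$ and $z$ we have
\begin{gather}
\A_c(v)\ge\frac1C\|v\|_{H^1(\Omega)}^2-C,\qquad \A_c^*(z)\ge0,\label{eqn:coerc}\\
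\A_c^*(z)\ge\frac1{C_\alpha}\|z\|_{H^1(\Omega)^*}^q-C_\alpha,\label{eqn:coercDual}\\
\A_c(v)+\A_c^*(z)=\sup_{i\in\N}\ell^i_c(v,z).\label{eqn:sup}
\end{gather}
\end{lem}

\begin{proof}
The first bound follows from \eqref{eqn:G} and $\|v\|_{H^1(\Omega)}\le C(\|\nabla v\|_{L^2(\Omega)}+\|v\|_{L^2(\p\Omega)})$, and the second from $\A_c(0)=0$. As $p\geq 2$, \eqref{eqn:G} also gives $\A_c(v)\le C_\alpha(1+\|v\|_{H^1(\Omega)}^p)$. Thus
\[
\A_c^*(z)\ge\sup_{r\ge0}\big\{r\|z\|_{H^1(\Omega)^*}-C_\alpha r^p\big\}-C_\alpha,
\]
which is \eqref{eqn:coercDual} with a new constant. Finally, convexity gives $\A_c(v)\ge\A_c(a)+\la\B_c(a),v-a\ra$ for all $a$, with equality at $a=v$. So \eqref{eqn:sup} holds if the supremum is taken over all pairs $(a,b)$, and by continuity a dense set of pairs suffices.
\end{proof}

\section{Convergence at a Fixed Time}\label{sec:static}

As in \cite{Modica}, we work with the function $\phi(s):=\int_0^s\sqrt{2f(r)}\,dr$. It is strictly increasing, with $\phi(0)=0$ and $\phi(1)=\sigma$, and \eqref{ass:f} gives $|s|^q\le C(1+|\phi(s)|)$. By \ref{F:nem}, composition with its inverse defines bounded continuous maps
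\begin{equation}\label{eqn:inverse}
\phi^{-1}\colon L^{2/q}(\Omega)\to L^2(\Omega),\qquad \phi^{-1}\colon L^1(\p\Omega)\to L^q(\p\Omega).
\end{equation}
By \eqref{ass:f} again, $f$, $|f'|^2$, $|\phi|$, and $|\phi'|^2$ are at most $C(1+|s|^{2^*})$. Approximating $u\in H^1(\Omega)$ by functions in $C^\infty(\overline\Omega)$, we see that $f(u)$ and $\phi(u)$ lie in $W^{1,1}(\Omega)$ and obey the chain rule, and that $\phi$ commutes with the trace. Young's inequality gives the Modica--Mortola bound
\begin{equation}\label{eqn:MM}
|\nabla\phi(u)|=\sqrt{2f(u)}\,|\nabla u|\le e_\eps(u).
\end{equation}
We first record the classical compactness statement, with the exponents we need.

\begin{lem}\label{lem:static}
Let $u_\eps\in H^1(\Omega)$ satisfy $I_\eps[u_\eps]\le\Lambda$. Then $\|u_\eps\|_{L^2(\Omega)}+\|u_\eps\|_{L^q(\p\Omega)}\le C_\Lambda$, and there is $u\in BV(\Omega;\{0,1\})$ such that, along a subsequence,
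\begin{equation}\label{eqn:staticConv}
u_\eps\to u\ \text{ in }L^2(\Omega),\qquad \phi(u_\eps)\to\sigma u\ \text{ in }L^1(\Omega).
\end{equation}
\end{lem}

\begin{proof}
Put $w_\eps:=\phi(u_\eps)$, so that $\|\nabla w_\eps\|_{L^1(\Omega)}\le\Lambda$. By \eqref{ass:f}, $\|u_\eps\|_{L^1(\Omega)}\le C_\Lambda$. Chebyshev's inequality thus provides $m=m(\Lambda)$ such that $|w_\eps|\le m$ on at least half of each of the finitely many components of $\Omega$. Poincar\'e's inequality for $(|w_\eps|-m)_+$ now gives $\|w_\eps\|_{W^{1,1}(\Omega)}\le C_\Lambda$. The bounds on $u_\eps$ follow from \eqref{eqn:rellich}, \ref{F:trace}, and \eqref{eqn:inverse}.

Along a subsequence, $w_\eps$ converges in $L^{2/q}(\Omega)$ to some $w\in BV(\Omega)$, and so $u_\eps\to u:=\phi^{-1}(w)$ in $L^2(\Omega)$. Since $\int_\Omega f(u_\eps)\,dx\le\eps\Lambda$, Fatou's lemma shows that $u\in\{0,1\}$ a.e. Hence $w=\sigma u$.
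\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{prop:key}
Let $u_\eps\in H^1(\Omega)$ and $u\in BV(\Omega;\{0,1\})$ satisfy \eqref{eqn:staticConv} and $I_\eps[u_\eps]\to I_0[u]$. Write $n:=Du/|Du|$. Then for all bounded continuous $g\colon\Omega\to\R$ and $M\colon\Omega\to\R^{N\times N}$,
\begin{equation}\label{eqn:key}
J_\eps:=\int_\Omega\big(g\,e_\eps(u_\eps)-\eps\nabla u_\eps\cdot M\nabla u_\eps\big)\,dx\ \longrightarrow\ J_0:=\sigma\int_\Omega(g-n\cdot Mn)\,d|Du|.
\end{equation}
Moreover, the traces satisfy $u_\eps\to u$ in $L^q(\p\Omega)$.
\end{prop}

\begin{proof}
We abbreviate $w_\eps:=\phi(u_\eps)$ and $e_\eps:=e_\eps(u_\eps)$.

\textbf{Step 1: Perturbation of the energy.} Let $\lambda\in[-1,1]$ be so small that $|\lambda g|\le1$, and put $K:=(1+\lambda g)(\Id-\lambda M)$. Constants in this step do not depend on $\lambda$ or $\eps$. Using Young's inequality as in \eqref{eqn:MM} and expanding in $\lambda$, we find
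\begin{align*}
|K\nabla w_\eps|&\le(1+\lambda g)\Big(\frac1\eps f(u_\eps)+\frac\eps2\big|(\Id-\lambda M)\nabla u_\eps\big|^2\Big)\\
&\le e_\eps+\lambda\big(g\,e_\eps-\eps\nabla u_\eps\cdot M\nabla u_\eps\big)+C\lambda^2e_\eps .
\end{align*}
On the other hand, since $n$ is a unit vector,
\[
|Kn|\ge n\cdot Kn\ge1+\lambda(g-n\cdot Mn)-C\lambda^2 .
\]
The gradients $\nabla w_\eps$ are bounded in $L^1(\Omega)$ and tend to $\sigma Du$ as distributions, hence also when tested with $C_c(\Omega)$. As $K$ is continuous, $K\nabla w_\eps$ tends to $\sigma Kn\,|Du|$ in the same sense. By \ref{F:lsc} and the two inequalities above,
\begin{align*}
I_0[u]+\lambda J_0-C\lambda^2&\le\sigma\int_\Omega|Kn|\,d|Du|\le\liminf_{\eps\to0}\int_\Omega|K\nabla w_\eps|\,dx\\
&\le\liminf_{\eps\to0}\big(I_\eps[u_\eps]+\lambda J_\eps\big)+C\lambda^2 .
\end{align*}
The energies cancel by hypothesis, which leaves $\liminf_{\eps\to0}\lambda(J_\eps-J_0)\ge-C\lambda^2$. Applying this to both $\lambda$ and $-\lambda$, with $\lambda\neq0$, gives $\limsup_{\eps\to0}|J_\eps-J_0|\le C|\lambda|$. Letting $\lambda\to0$ proves \eqref{eqn:key}.

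\textbf{Step 2: Traces.} We use the usual cutoff argument for continuity of the trace (cf.\ \cite[Theorem 3.88]{AFP}). Let $\eta\in C^1(\overline\Omega;[0,1])$ equal $1$ near $\p\Omega$. By \ref{F:trace} applied to $\eta(w_\eps-\sigma u)$ and by \eqref{eqn:MM},
\[
\|w_\eps-\sigma u\|_{L^1(\p\Omega)}\le C\int_\Omega\eta\,e_\eps\,dx+C\sigma\int_\Omega\eta\,d|Du|+C_\eta\|w_\eps-\sigma u\|_{L^1(\Omega)},
\]
where $C$ depends only on $\Omega$. By \eqref{eqn:key} with $g=\eta$ and $M=0$, the right-hand side tends to $2C\sigma\int_\Omega\eta\,d|Du|$. This in turn tends to $0$ as $\eta\to0$ pointwise in $\Omega$. Hence $w_\eps\to\sigma u$ in $L^1(\p\Omega)$, and \eqref{eqn:inverse} gives $u_\eps\to\phi^{-1}(\sigma u)=u$ in $L^q(\p\Omega)$.
\end{proof}

\section{Convergence to the Sharp Interface Model}\label{sec:limit}

We now recall the two solution concepts of Laux and Stinson \cite[Definitions 4.1 and 5.2]{LS}. When a function on $\Omega$ appears as a subscript of $\A$, $\A^*$, $\B$, or $\ell^i$, its trace is meant.

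\begin{definition}\label{def:CHR}
A \emph{weak solution of the CHR$_\eps$ model} \eqref{pde:CHR} is a function
\[
c_\eps\in L^\infty(0,T;H^1(\Omega))\cap C([0,T);L^2(\Omega))
\]
with $c_\eps(0)\in H^1(\Omega)$ and $\p_tc_\eps\in L^q(0,T;H^1(\Omega)^*)$, together with $\mu_\eps\in L^2(0,T;H^1(\Omega))$, such that for a.e.\ $T_*\in(0,T)$
\begin{equation}\label{eqn:dissEps}
I_\eps[c_\eps(T_*)]+\int_0^{T_*}\big(\A_{c_\eps}(\mu_\eps)+\A^*_{c_\eps}(-\p_tc_\eps)\big)\,dt\le I_\eps[c_\eps(0)],
\end{equation}
and at a.e.\ time
\begin{equation}\label{eqn:muEps}
\int_\Omega\mu_\eps\xi\,dx=\int_\Omega\Big(\eps\nabla c_\eps\cdot\nabla\xi+\frac1\eps f'(c_\eps)\xi\Big)dx\qquad\text{for all }\xi\in H^1(\Omega).
\end{equation}
\end{definition}

In the classical form of the MSR model, $\mu$ is harmonic in each phase and satisfies $\p_n\mu=R(c,\mu)$ on $\p\Omega$. On the interface it equals $\sigma$ times the mean curvature. The interface meets $\p\Omega$ orthogonally, and its velocity is determined by the jump of the normal derivative of $\mu$. The weak form is as follows.

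\begin{definition}\label{def:MSR}
A \emph{BV-solution of the MSR model} with initial datum $c_0\in BV(\Omega;\{0,1\})$ is a pair
\[
c\in L^\infty(0,T;BV(\Omega;\{0,1\}))\cap C([0,T);H^1(\Omega)^*),\qquad \mu\in L^2(0,T;H^1(\Omega))
\]
with $c(0)=c_0$ and $\p_tc\in L^q(0,T;H^1(\Omega)^*)$ that has the following two properties. For a.e.\ $T_*\in(0,T)$,
\begin{equation}\label{eqn:diss}
I_0[c(T_*)]+\int_0^{T_*}\big(\A_c(\mu)+\A_c^*(-\p_tc)\big)\,dt\le I_0[c_0].
\end{equation}
At a.e.\ time, with $n:=Dc/|Dc|$, the Gibbs--Thomson relation
\begin{equation}\label{eqn:GT}
\int_\Omega c\,\Div(\mu\Psi)\,dx=\sigma\int_\Omega(\Id-n\otimes n):\nabla\Psi\,d|Dc|
\end{equation}
is satisfied for all $\Psi\in C^1(\overline\Omega;\R^N)$ tangent to $\p\Omega$.
\end{definition}

\begin{thm}\label{thm:compact}
Let $(c_\eps,\mu_\eps)$ be weak solutions of the CHR$_\eps$ model with $\limsup_{\eps\to0}I_\eps[c_\eps(0)]<\infty$. Then there are $\mu\in L^2(0,T;H^1(\Omega))$ and
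\[
c\in L^\infty(0,T;BV(\Omega;\{0,1\}))\cap W^{1,q}(0,T;H^1(\Omega)^*)
\]
such that, along a subsequence,
\begin{gather*}
c_\eps\to c\ \text{ in }L^2(0,T;L^2(\Omega)),\qquad c_\eps(0)\to c(0)\ \text{ in }L^2(\Omega),\\
\mu_\eps\wkto\mu\ \text{ in }L^2(0,T;H^1(\Omega)),\qquad \p_tc_\eps\wkto\p_tc\ \text{ in }L^q(0,T;H^1(\Omega)^*).
\end{gather*}
If this subsequence satisfies the energy convergence hypothesis
\begin{equation}\label{eqn:EC}
\int_0^TI_\eps[c_\eps(t)]\,dt\to\int_0^TI_0[c(t)]\,dt,
\end{equation}
then the traces satisfy $c_\eps\to c$ in $L^2(0,T;L^q(\p\Omega))$.
\end{thm}

\begin{thm}\label{thm:main}
Suppose that $\p\Omega$ is $C^2$, that $(c_\eps,\mu_\eps)$ converges to $(c,\mu)$ as in Theorem \ref{thm:compact}, and that \eqref{eqn:EC} holds. Suppose also that for some $c_0\in BV(\Omega;\{0,1\})$,
\begin{equation}\label{eqn:prepared}
c_\eps(0)\to c_0\ \text{ in }L^1(\Omega),\qquad I_\eps[c_\eps(0)]\to I_0[c_0].
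\end{equation}
Then $(c,\mu)$ is a BV-solution of the MSR model with initial datum $c_0$.
\end{thm}

In \cite{LS}, the convergence of $c_\eps$ is stated in $L^2(0,T;L^q(\Omega))$, which is implied by ours since $q\le2$. Conversely, by Theorem \ref{thm:compact}, a sequence converging as in \cite{LS} has a subsequence converging as above to the same limit, so Theorem \ref{thm:main} applies to it. We need the exponent $2$ to pass to the limit in the product $c_\eps\nabla\mu_\eps$.

\begin{proof}[Proof of Theorem \ref{thm:compact}]
\textbf{Step 1: A priori bounds.} By \eqref{eqn:dissEps} and \eqref{eqn:coerc}, $\mu_\eps$ is bounded in $L^2(0,T;H^1(\Omega))$, and there are $\Lambda<\infty$ and a set $\mathcal T\subset[0,T)$ of full measure, containing $0$, such that $I_\eps[c_\eps(t)]\le\Lambda$ for all $t\in\mathcal T$ and all $\eps$. Lemma \ref{lem:static} gives
\begin{equation}\label{eqn:bounds}
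\|c_\eps(t)\|_{L^2(\Omega)}+\|c_\eps(t)\|_{L^q(\p\Omega)}\le C_\Lambda\qquad\text{for }t\in\mathcal T.
\end{equation}
We may therefore use \eqref{eqn:coercDual} in \eqref{eqn:dissEps}, and find that $\p_tc_\eps$ is bounded in $L^q(0,T;H^1(\Omega)^*)$.

\textbf{Step 2: The limit.} By reflexivity and Lemma \ref{lem:static}, we can choose a subsequence along which $\mu_\eps\wkto\mu$ and $\p_tc_\eps\wkto z$ in these spaces, and $c_\eps(0)\to\bar c$ in $L^2(\Omega)$. For every $t\in[0,T)$ we then have
\[
c_\eps(t)=c_\eps(0)+\int_0^t\p_tc_\eps\,d\tau\ \wkto\ \bar c+\int_0^tz\,d\tau=:c(t)\qquad\text{in }H^1(\Omega)^*.
\]
By construction, $c\in W^{1,q}(0,T;H^1(\Omega)^*)$ and $\p_tc=z$. If $t\in\mathcal T$, every subsequence of $c_\eps(t)$ has a further subsequence converging as in \eqref{eqn:staticConv}, and its limit can only be $c(t)$. Hence $c(t)\in BV(\Omega;\{0,1\})$ and, with no further extraction,
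\begin{equation}\label{eqn:pointwise}
c_\eps(t)\to c(t)\ \text{ in }L^2(\Omega),\qquad\phi(c_\eps(t))\to\sigma c(t)\ \text{ in }L^1(\Omega)\qquad\text{for }t\in\mathcal T.
\end{equation}
By \eqref{eqn:bounds} and dominated convergence, $c_\eps\to c$ in $L^2(0,T;L^2(\Omega))$. By \eqref{eqn:MM} and \ref{F:lsc},
\begin{equation}\label{eqn:liminf}
I_0[c(t)]\le\liminf_{\eps\to0}I_\eps[c_\eps(t)]\le\Lambda\qquad\text{for }t\in\mathcal T,
\end{equation}
so that $c\in L^\infty(0,T;BV(\Omega;\{0,1\}))$.

\textbf{Step 3: Traces.} Assume \eqref{eqn:EC}, and let $d_\eps(t):=I_\eps[c_\eps(t)]-I_0[c(t)]$. By \eqref{eqn:liminf}, the negative part $d_\eps^-$ is bounded and tends to $0$ a.e. Thus
\[
\int_0^T|d_\eps|\,dt=\int_0^Td_\eps\,dt+2\int_0^Td_\eps^-\,dt\to0,
\]
and every subsequence has a further subsequence along which $d_\eps\to0$ a.e. Along the latter, \eqref{eqn:pointwise} and Proposition \ref{prop:key} yield
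\begin{equation}\label{eqn:aeTime}
I_\eps[c_\eps(t)]\to I_0[c(t)]\quad\text{and}\quad c_\eps(t)\to c(t)\ \text{ in }L^q(\p\Omega)\qquad\text{for a.e.\ }t.
\end{equation}
By \eqref{eqn:bounds}, the traces then converge in $L^2(0,T;L^q(\p\Omega))$. The limit does not depend on the subsequence, so this convergence holds for the whole sequence of Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The regularity required in Definition \ref{def:MSR} and the identity $c(0)=c_0$ follow from Theorem \ref{thm:compact} and \eqref{eqn:prepared}. As the claim concerns only the limit, we may pass to a subsequence for which \eqref{eqn:bounds}--\eqref{eqn:aeTime} hold.

\textbf{Step 1: The dissipation inequality.} Consider the functions of time
\[
L^i_\eps:=\ell^i_{c_\eps}(\mu_\eps,-\p_tc_\eps),\qquad L^i:=\ell^i_c(\mu,-\p_tc).
\]
For fixed $i$, the coefficients $\A_{c_\eps}(a_i)$, $\A_{c_\eps}(b_i)$, and $\B_{c_\eps}(a_i)$ in \eqref{def:ell} are uniformly bounded by \eqref{eqn:bounds} and converge in norm for a.e.\ $t$ by \eqref{eqn:aeTime}. They therefore converge strongly in $L^2$ with respect to time. Since $\mu_\eps$ and $\p_tc_\eps$ converge weakly, $L^i_\eps\wkto L^i$ in $L^1(0,T)$.

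Given $T_*$ and $k\in\N$, partition $(0,T_*)$ into measurable sets $E_1,\dots,E_k$ such that $L^i=\max_{j\le k}L^j$ on $E_i$. By \eqref{eqn:sup},
\[
\int_0^{T_*}\max_{j\le k}L^j\,dt=\lim_{\eps\to0}\sum_{i=1}^k\int_{E_i}L^i_\eps\,dt\le\liminf_{\eps\to0}\int_0^{T_*}\big(\A_{c_\eps}(\mu_\eps)+\A_{c_\eps}^*(-\p_tc_\eps)\big)\,dt .
\]
As $k\to\infty$, the left-hand side tends to $\int_0^{T_*}(\A_c(\mu)+\A^*_c(-\p_tc))\,dt$, by \eqref{eqn:sup} and monotone convergence. Adding \eqref{eqn:liminf} at $t=T_*$ and using \eqref{eqn:dissEps} and \eqref{eqn:prepared}, we obtain \eqref{eqn:diss} for a.e.\ $T_*$.

\textbf{Step 2: The Gibbs--Thomson relation.} Let $\Psi\in C^1(\overline\Omega;\R^N)$ be tangent to $\p\Omega$. At a.e.\ time we have $f'(c_\eps)\in L^2(\Omega)$, so \eqref{eqn:muEps} and \ref{F:reg} give $c_\eps\in H^2(\Omega)$, and hence $e_\eps(c_\eps)\in W^{1,1}(\Omega)$. As in \cite{LM}, we choose $\xi=\Psi\cdot\nabla c_\eps$ in \eqref{eqn:muEps} and find
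\[
\int_\Omega\mu_\eps\Psi\cdot\nabla c_\eps\,dx=\int_\Omega\big(\Psi\cdot\nabla[e_\eps(c_\eps)]+\eps\nabla c_\eps\cdot\nabla\Psi\,\nabla c_\eps\big)\,dx .
\]
We integrate by parts on both sides. There are no boundary terms, as $\Psi$ is tangential, and so
\begin{equation}\label{eqn:stress}
\int_\Omega c_\eps\Div(\mu_\eps\Psi)\,dx=\int_\Omega\big(e_\eps(c_\eps)\Div\Psi-\eps\nabla c_\eps\cdot\nabla\Psi\,\nabla c_\eps\big)\,dx .
\end{equation}

By the strong convergence of $c_\eps$ and the weak convergence of $\mu_\eps$, the left-hand side of \eqref{eqn:stress} tends to that of \eqref{eqn:GT} weakly in $L^1(0,T)$. The right-hand side is bounded by $C_\Psi\Lambda$. In view of \eqref{eqn:pointwise} and \eqref{eqn:aeTime}, Proposition \ref{prop:key} with $g=\Div\Psi$ and $M=\nabla\Psi$ shows that it tends to the right-hand side of \eqref{eqn:GT} for a.e.\ $t$, and hence in $L^1(0,T)$.

Thus \eqref{eqn:GT} holds outside a null set of times that may depend on $\Psi$. The tangential fields form a separable subspace of $C^1(\overline\Omega;\R^N)$, on which both sides of \eqref{eqn:GT} are continuous. A single null set therefore serves for all $\Psi$.
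\end{proof}

\end{document}
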